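# Short proofs of the Promislow–Wu theorems on multicomponent bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Promislow and Wu state two theorems on the multicomponent functionalized Cahn–Hilliard energy. One says that a homoclinic orbit with $n$ collisions, in a billiard potential smoothed at scale $\delta$, has exactly $n$ eigenvalues of order $\delta^{-2}$. The other reduces the energy of a bilayer to a Canham–Helfrich energy. We give short, self-contained proofs of both. The eigenvalue theorem follows from one scalar shooting equation, the completion of a square, and $n$ explicit test functions. Its printed statement contains an incorrect formula for the limiting collision operator, which we correct. We also show that the rest of the spectrum is bounded above uniformly in $\delta$.

## 1. Introduction

Theorem A below is Theorem 2 of Promislow and Wu [PW], on collision eigenvalues. Theorem B is their Theorem 1, the Canham–Helfrich reduction. Their remaining main result, on geometric evolution, is stated there as formal and is not considered here. All references to [PW] are to the arXiv text.

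### Previous work

The only earlier proofs of the two theorems that I know are those in [PW]. Their proof of the eigenvalue theorem imports the theorem of Turaev and Rom-Kedar [TR] on smooth approximation of billiard flows; see also [RRT]. Its last step glues eigenfunctions together by a Prüfer-angle argument, which is written out for $n=2$ with scalar operators in place of the matrix ones.

Related results of Benci and Giannoni [BG] and Albers and Mazzucchelli [AM] bound the number of bounces of a limiting periodic orbit by the Morse index of its smooth approximations. These bounds do not give an exact count or asymptotics of the large eigenvalues.

### What is new

The main contribution is the following simplification.

| Task | In [PW] | Here |
|---|---|---|
| Crossing the smoothed wall | The approximation theorem of [TR] | One ODE that is regular at $\delta=0$ |
| Continuing the homoclinic | Invariant manifolds traced on Poincaré sections | One scalar equation: angular momentum $=0$ |
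| Counting large eigenvalues | Splitting into $n+2$ operators, Sturm–Liouville theory and a Riccati argument | Completing a square |
| Locating them | Operator perturbation theory and inductive gluing | $n$ explicit test functions |
| Constructing the bilayer profile | Geometric Melnikov construction | The implicit function theorem in a weighted space |

The proof treats the vector-valued problem for all $n$ at once, including the case where limiting eigenvalues coincide. It also quantifies the localization of the eigenfunctions. Proposition C, which is not needed for either theorem, sharpens the spectral gap.

**A necessary correction.** Definition 3.10 of [PW] evaluates the collision operator along a broken line $Z_j|t|$. It must instead be evaluated along the smooth turning orbit $q_j(t)$ defined in (2) below. Section 5.1 proves that the statement with the broken line is false. With this one formula corrected, we prove every assertion of both theorems under the original hypotheses.

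### Sources of the ideas

The extended fast-time system (4) is a singular-perturbation device; the same device is used for a Kirchhoff model in [K, §6.1]. The observation that the normal velocity is a zero-energy solution with a single zero is in [PW, Lemma 3.11]. Identity (6) is Jacobi's classical factorization of the second variation. Single-well test functions are standard in multiple-well problems [HS]. The function-space approach to homoclinic bifurcation goes back at least to [CHM].

No result of these papers is assumed. We use smooth dependence for ODEs, exponential decay at a hyperbolic equilibrium, the implicit function theorem, the spectral theorem, and two further textbook facts:

- **Weyl's theorem.** Adding a bounded, compactly supported, symmetric potential to $\partial^2+\mathrm{const}$ does not change its essential spectrum.
- **The Fredholm alternative.** An injective compact perturbation of a Banach space isomorphism is an isomorphism.

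## 2. The collision theorem

We recall what is needed from [PW, Definitions 3.1 and 3.7]. The composition $u\in\mathbb R^2$ ranges over a triangle with a vertex at the origin. A $C^3$ curve, the *wall*, divides the triangle. Near the wall, its signed distance function $\rho$ is $C^3$ and is positive on the side containing the origin.

On that side the billiard potential is $B(u)=b(|u|)$. Here $b\in C^3$ is positive for $r>0$, equals $r^2$ near $0$, and equals a constant $b_+$ for $r\ge R_0$. On the other side, $B=-b_-<0$. The formula $B=|u|^2$ is used in a full neighbourhood of the origin.

Let $h$ be the standard mollifier. It is smooth, positive on $(-1,1)$, zero elsewhere, and has integral one. Put
$$F(q)=-b_-+(b_++b_-)\int_{-\infty}^q h .$$
The regularized potential $B_\delta$ equals $F(\rho/\delta)$ in the *layer* $|\rho|\le\delta$ and equals $B$ elsewhere. We study
$$u''=\nabla B_\delta(u),\qquad {}'=d/dz. \tag{1}$$
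For $\delta=0$, equation (1) means motion in the potential $b(|u|)$ with specular reflection at the wall. The energy $\mathcal H=\frac12|u'|^2-B_\delta(u)$ is conserved, and it vanishes on orbits homoclinic to the origin.

We use the following hypotheses, from [PW, Assumptions 3.3 and 3.5].

**(H1)** The billiard has an orbit $\psi$, homoclinic to the origin, that meets the wall at exactly $n\geq1$ times $z_1<\dots<z_n$. The points $c_j=\psi(z_j)$ are interior to the triangle and satisfy $|c_j|>R_0$. The collisions are not tangential: with $\mathbf n_j=\nabla\rho(c_j)$, we have $Z_j:=\mathbf n_j\cdot\psi'(z_j+)>0$.

**(H2)** Along this orbit, the tangent planes of the stable and unstable manifolds of the origin intersect only in the flow direction.

Write a dot for $d/dt$, and define the *turning orbit* $q_j$ by
$$\ddot q_j=F'(q_j),\qquad \dot q_j(0)=0,\qquad F(q_j(0))=b_+-\tfrac12Z_j^2. \tag{2}$$
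Since $0<Z_j^2\le 2b_+$, the last condition determines $q_j(0)\in(-1,1)$. The function $q_j$ is even and convex, with $\ddot q_j(0)>0$, so it reaches $1$ at a time $T_j>0$. Conservation of $\frac12\dot q_j^2-F(q_j)$ gives $\dot q_j=\pm Z_j$ for $\pm t\ge T_j$.

The $j$-th *collision operator* on $L^2(\mathbb R)^2$ is
$$\mathcal K_j=\partial_t^2-P_j(t)\,\mathbf n_j\mathbf n_j^T,\qquad P_j=F''(q_j). \tag{3}$$
The function $P_j$ is supported in $[-T_j,T_j]$. (If $\rho$ is only a defining function of the wall, let $\mathbf n_j$ be the unit normal and multiply $F'$ in (2) and $F''$ in (3) by $|\nabla\rho(c_j)|^2$. The proof is the same.)

**Theorem A.** *Assume (H1) and (H2), and let $\delta>0$ be sufficiently small.*

1. *Equation (1) has a homoclinic orbit $\psi_\delta$ with $\|\psi_\delta-\psi\|_\infty=O(\delta)$. Up to translation, it is the only one in a fixed $L^\infty$ neighbourhood of $\psi$. It lies in the layer during exactly $n$ intervals $K_j(\delta)$, each within $O(\delta)$ of the corresponding $z_j$.*

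2. *The operator $L_\delta=\partial_z^2-\nabla^2B_\delta(\psi_\delta)$, with domain $H^2(\mathbb R)^2$, has real spectrum and essential spectrum $(-\infty,-2]$. Zero is a simple eigenvalue, with eigenfunction $\psi_\delta'$.*

3. *Each $\mathcal K_j$ has exactly one positive eigenvalue $\nu_j$. It is simple, with a normalized eigenfunction of the form $e_j(t)\mathbf n_j$.*

4. *There is a constant $C$, independent of $\delta$, such that the spectrum of $L_\delta$ in $(C/\delta,\infty)$ consists of exactly $n$ eigenvalues, counted with multiplicity. They can be labelled so that*
$$\lambda_j=\nu_j\delta^{-2}+O(\delta^{-1}).$$

5. *If the $\nu_j$ are distinct, then the $\lambda_j$ are distinct and simple. There are points $\zeta_j\in K_j(\delta)$ and normalized eigenfunctions $w_j$ such that*
$$\Big\|w_j-\delta^{-1/2}e_j\Big(\frac{\cdot-\zeta_j}{\delta}\Big)\mathbf n_j\Big\|_{L^2}=O(\delta).$$
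*In particular, $w_j$ is localized at the $j$-th collision interval: for all $r\geq 0$,*
$$\int_{|z-\zeta_j|>r\delta}|w_j|^2\,dz\le C\big(e^{-2\sqrt{\nu_j}\,r}+\delta^2\big).$$

In [PW] the count is phrased as follows: for every $c\in(c(\delta),C_0]$, where $c(\delta)\to0$, the spectrum above $c\delta^{-2}$ is $\{\lambda_1,\dots,\lambda_n\}$. Part 4 gives this with $c(\delta)=C\delta$ and $C_0=\frac12\min_j\nu_j$.

## 3. Proof of Theorem A

### Step 1. A collision is a regular perturbation problem

Near $c_j$ we have $B_\delta=F(\rho/\delta)$. Put $t=z/\delta$ and $v=u'$, and treat $q=\rho(u)/\delta$ as an additional unknown:
$$\dot u=\delta v,\qquad \dot v=F'(q)\nabla\rho(u),\qquad \dot q=\nabla\rho(u)\cdot v. \tag{4}$$
The right side is $C^2$ in $(u,v,q,\delta)$, including at $\delta=0$. The quantity $\rho(u)-\delta q$ is conserved. Hence, for $\delta>0$, a solution of (4) that starts with $\rho(u)=\delta$ and $q=1$ is a solution of (1).

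At $\delta=0$, the position $u$ and the tangential part of $v$ are constant. The normal part of $v$ is $\dot q$, and $\ddot q=F'(q)$. As in (2), a solution starting at $q=1$ with $\dot q=-Z$, where $Z$ is near $Z_j$, turns once and returns to $q=1$ with $\dot q=Z$. This is the law of reflection. Both crossings of $q=1$ are transversal. By the implicit function theorem, the first return time $\tau$ and the exit state are therefore $C^1$ functions of the entry state and $\delta$. The elapsed $z$-time is $\delta\tau$.

Outside the layer, the motion is *free flight* in the central potential $b(|u|)$, which does not depend on $\delta$. Since $Z_j\ne0$, the time and state at which a nearby free orbit reaches $\rho=\delta$ are also $C^1$ functions of its initial state and $\delta$.

Fix $z_-<z_1$ and $z_+>z_n$, and compose these finitely many maps. For orbits starting near $(\psi,\psi')(z_-)$ we obtain:

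> The state at $z_+$, and all entry and exit times and states, are $C^1$ functions of the state at $z_-$ and of $\delta$. At $\delta=0$ they are those of the billiard.

The composed maps are defined for small $\delta$ of either sign.

### Step 2. Shooting with angular momentum (parts 1 and 2)

Free flight conserves the angular momentum $J=u\wedge v=u_1v_2-u_2v_1$. A free orbit asymptotic to the origin has $\mathcal H=J=0$. Conversely, $\mathcal H=J=0$ gives radial motion with $|u|'=\pm\sqrt{2b(|u|)}$, which tends to the origin in one time direction.

In particular, $\psi=R(z)(\cos\theta_0,\sin\theta_0)$ for $z<z_1$, with $R'=\sqrt{2b(R)}$. Let $u(z;\theta,\delta)$ be the solution of (1) that equals $R(z)(\cos\theta,\sin\theta)$ for $z\le z_-$, and set
$$A(\theta,\delta)=(u\wedge u')(z_+;\theta,\delta).$$
By Step 1, $A$ is $C^1$ near $(\theta_0,0)$. For such parameters, the solution tends to the origin without further collisions exactly when $A=0$.

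We claim that
$$\partial_\theta A(\theta_0,0)\ne0. \tag{5}$$
Near $(\psi,\psi')(z_+)$, the stable manifold is the level set $\{\mathcal H=J=0\}$. This level set is regular, because the $v$-gradients of $\mathcal H$ and $J$ are nonzero and orthogonal there. The unstable manifold lies in $\{\mathcal H=0\}$ and has tangent basis $\partial_zU,\partial_\theta U$, where $U=(u,u')$. Indeed, these vectors are independent at $z_-$, and the billiard flow from $z_-$ to $z_+$ is a local diffeomorphism by Step 1 and time reversal. By (H2), $\partial_\theta U$ is not tangent to the stable manifold. Since $d\mathcal H(\partial_\theta U)=0$, we must have $dJ(\partial_\theta U)\neq0$, which is (5).

Thus $A(\cdot,\delta)$ has a unique zero $\theta(\delta)=\theta_0+O(\delta)$ near $\theta_0$. Put $\psi_\delta=u(\cdot;\theta(\delta),\delta)$. Its entry and exit times and states differ from those of $\psi$ by $O(\delta)$, and its speed is bounded. Its radial tails differ from those of $\psi$ by rotations and time shifts of size $O(\delta)$. Hence $\|\psi_\delta-\psi\|_\infty=O(\delta)$.

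Any homoclinic uniformly close to $\psi$ avoids the layer except at times near the $z_j$, so its two tails are radial. It is therefore a small translate of some $u(\cdot;\theta,\delta)$ with $\theta$ near $\theta_0$ and $A(\theta,\delta)=0$. This proves part 1.

The matrix $\nabla^2B_\delta(\psi_\delta)$ is bounded and symmetric, and equals $2I$ for large $|z|$. So $L_\delta$ is self-adjoint, and its essential spectrum is $(-\infty,-2]$ by Weyl's theorem.

Both $\psi_\delta'$ and $w=\partial_\theta u(\cdot;\theta(\delta),\delta)$ solve the differential equation $L_\delta y=0$. They decay at $-\infty$, where they are nonzero and orthogonal. For large $|z|$ the equation is $y''=2y$, so they span its solutions that are square integrable at $-\infty$. Differentiating the conservation of $J$ with respect to $\theta$, and using (5) and the continuity of $\partial_\theta A$, gives
$$w\wedge\psi_\delta'+\psi_\delta\wedge w'=\partial_\theta A(\theta(\delta),\delta)\ne0\qquad(z\ge z_+).$$
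If $w$ were in $L^2$, the left side would tend to zero as $z\to+\infty$. Hence $\ker L_\delta$ is spanned by $\psi_\delta'$. This proves part 2.

### Step 3. Completing a square (part 3)

Fix $T=1+\max_jT_j$. For a given $j$, write $p=\dot q_j$ and $P=P_j$. Differentiating (2) gives $\ddot p=Pp$. The function $p$ vanishes only at $0$, with $\dot p(0)>0$, and $\dot p(\pm T)=0$.

For every $f\in C^1$ with $f(0)=0$,
$$\int_{-T}^T(\dot f^2+Pf^2)\,dt=\int_{-T}^T\Big(\dot f-\frac{\dot p}{p}f\Big)^2dt\ \ge0. \tag{6}$$
Indeed, the two integrands differ by the derivative of $\dot pf^2/p$, which vanishes at $\pm T$ and tends to zero at $0$.

The scalar operator $\partial_t^2-P$ has essential spectrum $(-\infty,0]$. If it had two independent eigenfunctions with positive eigenvalues, some nonzero combination $f$ would vanish at $0$. It would satisfy $\int_{\mathbb R}(\dot f^2+Pf^2)<0$, contrary to (6).

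To see that a positive eigenvalue exists, take $f=|p|+s$ with $s>0$ small. Using $Pp=\ddot p$ and integrating by parts,
$$\int_{-T}^T(\dot f^2+Pf^2)\,dt=-4s\,\dot p(0)+s^2\int_{-T}^TP\,dt<0 .$$
Extend $f$ linearly to zero over an interval of length $\ell$ on each side. This adds only $O(1/\ell)$ to the integral, so for large $\ell$ we have an $H^1$ function with $\int_{\mathbb R}(\dot f^2+Pf^2)<0$.

Thus $\partial_t^2-P$ has exactly one positive eigenvalue $\nu_j$, and it is simple. The operator $\mathcal K_j$ acts as $\partial_t^2-P$ on the normal component and as $\partial_t^2\le0$ on the tangential component. This proves part 3. Since $P$ has compact support,
$$|e_j(t)|\le Ce^{-\sqrt{\nu_j}\,|t|}. \tag{7}$$

### Step 4. All collisions at once (parts 4 and 5)

Let $\zeta_j$ be the $j$-th entry time of $\psi_\delta$ plus $\delta T_j$. Then $\zeta_j\in K_j(\delta)$, because the passage lasts $\delta(2T_j+O(\delta))$. Put $t_j=\zeta_j/\delta$ and $I_j=[t_j-T,t_j+T]$. These windows are at least $c/\delta$ apart, for some $c>0$.

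Smooth dependence in (4) gives, for $t\in I_j$,
$$\psi_\delta(\delta t)=c_j+O(\delta),\qquad \rho(\psi_\delta(\delta t))/\delta=q_j(t-t_j)+O(\delta).$$
Near $c_j$ we have
$$\delta^2\nabla^2B_\delta=F''(\rho/\delta)\,\nabla\rho\,\nabla\rho^T+\delta F'(\rho/\delta)\,\nabla^2\rho .$$
Off the windows the orbit is outside the layer, and $\nabla^2B_\delta(\psi_\delta)=O(1)$. The rescaling $z=\delta t$ therefore makes $\delta^2L_\delta$ unitarily equivalent to
$$\widetilde L=\partial_t^2-\sum_{j=1}^nP_j(t-t_j)\,\mathbf n_j\mathbf n_j^T+E(t),\qquad \sup_t|E(t)|\le C\delta. \tag{8}$$
Let $\Pi$ be the spectral projection of $\widetilde L$ for $(C\delta,\infty)$, with the same $C$. Since $\widetilde L$ is bounded above, the range of $\Pi$ lies in $H^2\subset C^1$.

**The rank of $\Pi$ is at most $n$.** Suppose that $w\in H^2$ satisfies the $n$ linear conditions
$$\mathbf n_j\cdot w(t_j)=0,\qquad j=1,\dots,n. \tag{9}$$
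Applying (6) to $\mathbf n_j\cdot w$ on each $I_j$ gives $\langle\widetilde Lw,w\rangle\le C\delta\|w\|^2$. So no nonzero element of the range of $\Pi$ satisfies (9), and the range has dimension at most $n$.

**The rank of $\Pi$ is exactly $n$.** Put $f_j=e_j(\cdot-t_j)\mathbf n_j$. These are unit vectors, and (7) and (8) give
$$\|(\widetilde L-\nu_j)f_j\|=O(\delta),\qquad \langle f_i,f_j\rangle=O(\delta)\quad(i\ne j).$$
On $\ker\Pi$ we have $\widetilde L-\nu_j\le-\nu_j/2$, so $\|f_j-\Pi f_j\|=O(\delta)$. The vectors $\Pi f_j$ thus have Gram matrix $I+O(\delta)$ and are independent.

**Location of the eigenvalues.** Take an orthonormal eigenbasis $g_1,\dots,g_n$ of the range of $\Pi$, with eigenvalues $\mu_1,\dots,\mu_n$. The matrix $S_{kj}=\langle g_k,f_j\rangle$ satisfies
$$S^TS=I+O(\delta),\qquad (\mu_k-\nu_j)S_{kj}=\langle g_k,(\widetilde L-\nu_j)f_j\rangle=O(\delta). \tag{10}$$
We have $|\det S|\ge\frac12$ and $|S_{kj}|\le1$. So some term in the expansion of $\det S$ has all its factors at least $1/(2\cdot n!)$ in modulus. Relabel the $g_k$ so that this is the diagonal term. Then (10) gives $\mu_j=\nu_j+O(\delta)$. This proves part 4, with $\lambda_j=\delta^{-2}\mu_j$.

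If the $\nu_j$ are distinct, so are the $\mu_j$, and (10) gives $S_{kj}=O(\delta)$ for $k\ne j$. Hence $\|g_j-f_j\|=O(\delta)$ after a choice of sign. Undoing the rescaling and using (7) proves part 5. ∎

## 4. The Canham–Helfrich theorem

This section is independent of Sections 2 and 3. Let $W:\mathbb R^N\to\mathbb R$ and $V:\mathbb R^N\to\mathbb R^N$ be smooth, with
$$W(0)=0,\qquad \nabla W(0)=V(0)=0,\qquad Q:=\nabla^2W(0)>0 .$$
On a periodic box $\Omega\subset\mathbb R^d$, and for fixed constants $\eta_1,\eta_2$, the energy and the scaled mass are
$$\mathcal F(u)=\int_\Omega\Big[\tfrac12\big|\varepsilon^2\Delta u-\nabla W(u)+\varepsilon V(u)\big|^2-\varepsilon^2\Big(\tfrac{\eta_1}2\varepsilon^2|\nabla u|^2+\eta_2W(u)\Big)\Big]dx,$$
$$\mathcal M(u)=\varepsilon^{-1}\int_\Omega u\,dx .$$

As in [PW, Assumption 2.2], assume that $\phi''=\nabla W(\phi)$ has a nonconstant orbit $\phi$ homoclinic to $0$, and that the kernel of $L=\partial_z^2-\nabla^2W(\phi)$ is spanned by $\phi'$. Put
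$$M_1=\int_{\mathbb R}|\phi'|^2dz,\qquad a_0=-M_1^{-1}\int_{\mathbb R}V(\phi)\cdot\phi'\,dz .$$
For $m\in\mathbb R^N$, the *profile equation* for the pair $(\Phi,a)$ is
$$\Phi''+\varepsilon a\Phi'-\nabla W(\Phi)+\varepsilon V(\Phi)=-\varepsilon^2Q^{-1}m,\qquad \Phi(\pm\infty)=\Phi_\infty. \tag{11}$$

A smooth closed oriented hypersurface $\Gamma$ in $\Omega$ is *admissible with reach $l_0$* if its normal segments of half-length $3l_0$ are pairwise disjoint. Let $r$ be the signed distance to $\Gamma$. Let $\kappa_i$ be the principal curvatures, signed so that the mean curvature is $H=\sum_i\kappa_i=\Delta r|_\Gamma$. Fix a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[3,\infty)$. The *quasi-bilayer* is
$$u_q=\Phi_\infty+\chi(|r|/l_0)\,\big(\Phi(r/\varepsilon)-\Phi_\infty\big).$$

**Theorem B.** *Fix $C,l_0>0$. There are $\varepsilon_0,C_1>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$, uniformly over $|m|\le C$ and over admissible $\Gamma$ with reach $l_0$.*

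*Equation (11) has a solution, locally unique up to translation, with*
$$\Phi=\phi+O(\varepsilon),\qquad a=a_0+O(\varepsilon),\qquad \Phi_\infty=\varepsilon^2Q^{-2}m+O(\varepsilon^3).$$
*With $\phi_1=\partial_\varepsilon\Phi|_{\varepsilon=0}$, we have*
$$\mathcal F(u_q)=\varepsilon^3\frac{M_1}2\int_\Gamma\big[(H-a_0)^2-(\eta_1+\eta_2)\big]ds+O(\varepsilon^4), \tag{12}$$
$$\mathcal M(u_q)=|\Gamma|\int_{\mathbb R}\phi\,dz+\varepsilon\Big[|\Omega|Q^{-2}m+|\Gamma|\int_{\mathbb R}\phi_1\,dz+\int_\Gamma H\,ds\int_{\mathbb R}z\phi\,dz\Big]+O(\varepsilon^2). \tag{13}$$
*In particular, $u_q$ is a quasi-minimizer: $|\mathcal M(u_q)|\le C_1$ and $\mathcal F(u_q)\le C_1\varepsilon^3$.*

### Proof

**The profile.** Put $G_\varepsilon=\nabla W-\varepsilon V$. By the implicit function theorem, $G_\varepsilon(\Phi_\infty)=\varepsilon^2Q^{-1}m$ has a unique small solution. Since $G_\varepsilon(0)=0$ and $DG_\varepsilon(0)=Q+O(\varepsilon)$, this solution has the stated expansion.

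Write $\xi=\Phi_\infty$, $y=\Phi-\xi$ and $\alpha=\varepsilon a$. Equation (11), together with a condition fixing the translation, becomes
$$y''+\alpha y'-G_\varepsilon(\xi+y)+G_\varepsilon(\xi)=0,\qquad \int_{\mathbb R}(y-\phi)\cdot\phi'\,dz=0. \tag{14}$$
Regard $(\varepsilon,\xi)$ as independent small parameters.

Fix $\gamma>0$ with $\gamma^2$ below the least eigenvalue of $Q$. Let $X^k$ be the Banach space of $C^k$ functions with finite norm $\max_{i\le k}\sup_z e^{\gamma|z|}|y^{(i)}(z)|$. Then $\phi\in X^2$. The left sides of (14) define a map $X^2\times\mathbb R\to X^0\times\mathbb R$ that is smooth jointly with the parameters, because
$$G_\varepsilon(\xi+y)-G_\varepsilon(\xi)=\Big(\int_0^1DG_\varepsilon(\xi+\sigma y)\,d\sigma\Big)y$$
and the matrix factor is smooth in the supremum norm.

For $(\varepsilon,\xi)=0$, this map vanishes at $(y,\alpha)=(\phi,0)$, where its derivative is
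$$(w,\beta)\longmapsto\Big(Lw+\beta\phi',\ \int_{\mathbb R} w\cdot\phi'\,dz\Big).$$
The derivative is injective. For an element of its kernel, pairing the first component with $\phi'$ gives $\beta=0$. Then $w$ is a multiple of $\phi'$, and the second component gives $w=0$.

The derivative is also a compact perturbation of the isomorphism $(w,\beta)\mapsto(w''-Qw,\beta)$. Here $\partial_z^2-Q$ is inverted by convolution with $-\frac12Q^{-1/2}e^{-Q^{1/2}|z|}$, and compactness follows from Arzelà–Ascoli because $\nabla^2W(\phi)\to Q$ at infinity. So the derivative is invertible, and (14) has a locally unique solution, smooth in $(\varepsilon,\xi)$.

Substituting $\xi=\Phi_\infty=O(\varepsilon^2)$ gives
$$y=\phi+\varepsilon\phi_1+O(\varepsilon^2)\ \text{ in }X^2,\qquad \alpha=\varepsilon\alpha_1+O(\varepsilon^2). \tag{15}$$
The terms of order $\varepsilon$ in (14) are $L\phi_1+\alpha_1\phi'+V(\phi)=0$. Pairing with $\phi'$ gives $\alpha_1=a_0$. The rest of the proof uses only (11) and (15), so it also applies to any other smooth normalization of the translation.

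**The geometry.** A point at signed distance $r$ along the normal at $s\in\Gamma$, with $|r|<3l_0$, has $s$ as its nearest point on $\Gamma$. This is because any nearest point is the foot of a normal segment through it. The second-order condition for a minimum gives $1+r\kappa_i\ge0$, so $|\kappa_i|\le1/(3l_0)$. In normal coordinates,
$$dx=\prod_i(1+r\kappa_i)\,dr\,ds,\qquad \Delta r=\sum_i\frac{\kappa_i}{1+r\kappa_i}.$$
In the tube $|r|\le l_0$ the Jacobian is at least $(2/3)^{d-1}$, so $|\Gamma|$ is bounded in terms of $|\Omega|$, $l_0$ and $d$. With $z=r/\varepsilon$, we have in this tube
$$dx=\varepsilon\big(1+\varepsilon zH+O(\varepsilon^2z^2)\big)dz\,ds,\qquad \Delta r=H+O(\varepsilon|z|). \tag{16}$$
Outside the tube, $u_q-\Phi_\infty$ and its first two derivatives are exponentially small in $1/\varepsilon$. This holds up to $|r|=3l_0$, since $|\nabla^2r|=O((3l_0-|r|)^{-1})$ while $\chi$ and $\chi'$ vanish at $3$.

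**The energy and the mass.** In the tube, (11), (15) and (16) give
$$\varepsilon^2\Delta u_q-G_\varepsilon(u_q)=\varepsilon(\Delta r-a)y'-\varepsilon^2Q^{-1}m=\varepsilon(H-a_0)\phi'+O(\varepsilon^2).$$
Also $\varepsilon|\nabla u_q|=|y'|$ and $u_q=\phi+O(\varepsilon e^{-\gamma|z|}+\varepsilon^2)$ there. Since $W(\phi)=\frac12|\phi'|^2$, the energy density in the tube is
$$\frac{\varepsilon^2}2\big[(H-a_0)^2-\eta_1-\eta_2\big]|\phi'(z)|^2+O\big(\varepsilon^3e^{-\gamma|z|}+\varepsilon^4\big).$$
Outside the tube it is $O(\varepsilon^4)$. Integrating with (16) gives (12).

Similarly, up to an exponentially small error,
$$\mathcal M(u_q)=\varepsilon^{-1}|\Omega|\Phi_\infty+\int_\Gamma\int_{|z|\le l_0/\varepsilon}y(z)\big(1+\varepsilon zH+O(\varepsilon^2z^2)\big)dz\,ds .$$
Inserting (15) gives (13). The uniform bounds on $H$ and $|\Gamma|$ then give $C_1$. ∎

## 5. Two complements to Theorem A

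We return to the notation of Sections 2 and 3. Neither complement is used above.

### 5.1 The correction is necessary

The collision operator printed in [PW, Definition 3.10] is
$$\mathcal K_j^{\rm PW}=\partial_t^2-\beta\,h'(Z_j|t|)\,\mathbf n_j\mathbf n_j^T,\qquad \beta=b_++b_- .$$
Theorem 2 of [PW] asserts that it has a unique positive eigenvalue and that this eigenvalue is $\lim_{\delta\to0}\delta^2\lambda_j$.

Take $R_0=\frac14$ and the straight wall $u_1+u_2=\frac34$, at distance $d_0=3/(4\sqrt2)$ from the origin. The orbit along the diagonal satisfies (H1) with $n=1$. The line of each reflected ray passes through the mirror image of the origin, so
$$A(\theta,0)=2d_0\sqrt{2b_+}\,\sin(\theta-\pi/4).$$
Thus (5) holds, and (H2) follows from the description of the tangent planes in Step 2. Neither the orbit nor $Z_1$ depends on $b_-$, so we may let $\beta\to\infty$ while keeping them fixed.

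The function $-h'(Z_1|t|)$ is positive on $(0,1/Z_1)$. Fix any finite-dimensional space of test functions supported in that interval and parallel to $\mathbf n_1$. For large $\beta$, the quadratic form of $\mathcal K_1^{\rm PW}$ is at least $c\beta\|f\|^2$ on this space, with $c>0$ independent of $\beta$. So $\mathcal K_1^{\rm PW}$ has arbitrarily many positive eigenvalues as $\beta\to\infty$, and the printed statement is false.

Reading "unique" as "largest" does not repair it. The largest eigenvalue of $\mathcal K_1^{\rm PW}$ is at least $c\beta$. On the other hand, (2) gives $\beta\int_{q_1(0)}^1h=Z_1^2/2$, so $q_1(0)\to1$ as $\beta\to\infty$. By Theorem A,
$$\lim_{\delta\to0}\delta^2\lambda_1=\nu_1\le\beta\max_{[q_1(0),1]}|h'|=o(\beta).$$

### 5.2 There are no eigenvalues of intermediate size

**Proposition C.** *In part 4 of Theorem A, the threshold $C/\delta$ can be replaced by a constant independent of $\delta$.*

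*Proof.* Let $w\in H^2$ satisfy (9), and put $D=-\langle(\widetilde L-E)w,w\rangle$. On a window $I_j$, shift $t_j$ to $0$, write $p=\dot q_j$, and let $f$ and $g$ be the normal and tangential components of $w$. By (6), $D$ is the integral of $|\dot w|^2$ off the windows plus one term
$$\int_{-T}^T\Big(\dot g^2+p^2\big(\partial_t(f/p)\big)^2\Big)dt$$
for each window.

Since $p$ is positive and nondecreasing on $(0,T]$, we have for $0<t\le T$
$$|f(t)|\le|f(T)|+\int_t^Tp\,\big|\partial_t(f/p)\big|\le|f(T)|+\sqrt{TD}.$$
The same bound holds for $g$, and for $t<0$ with the endpoint $-T$.

Each endpoint adjoins an interval of length $c/\delta$ that lies off the windows. Averaging the fundamental theorem of calculus for $|w|^2$ over that interval gives
$$|w(\pm T)|^2\le C\delta\|w\|^2+2\|w\|\sqrt D .$$
The derivation of (8) shows that $|E|\le C\delta^2$ off the windows. Therefore, for small $\delta$,
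$$\langle\widetilde Lw,w\rangle\le-D+C\delta\big(D+\|w\|\sqrt D\big)+C\delta^2\|w\|^2\le C'\delta^2\|w\|^2 .$$
As in Step 4, the spectral subspace of $L_\delta$ for $(C',\infty)$ has dimension at most $n$. The eigenvalues $\lambda_1,\dots,\lambda_n$ account for all of it. ∎
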